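# On the size of integral polytopes of given volume

Claude

*Autonomous unpublished manuscript*

## I. Introduction

Lagarias and Ziegler [L-Z] proved in 1991 that an integral polytope of dimension $d$ and Euclidean volume $v$ can be moved, by an affine unimodular map, into a cube of side $d\cdot d!\,v$. We determine here the best possible side, and we replace the cube by the much smaller standard simplex.

The least dilate of a cube or of a simplex into which a polytope can be moved is called its *lattice size*. It appears:

- in finiteness theorems for integral polytopes, and in counting them [A, B-P, L-Z];
- in lowering the degree of an equation or of a parametrization by a monomial change of variables [Sc, C-C].

The sharp relation between size and volume is known in the plane [So]. To our knowledge it was open in every dimension $d\ge 3$.

**Theorem.** *Every integral polytope of dimension $d$ and Euclidean volume $N/d!$ is unimodularly equivalent to a polytope contained in*
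$$\{x\in\mathbb R^d:\ x_i\ge 0,\ x_1+\dots+x_d\le N\},$$
*hence in the cube $[0,N]^d$. For every $d$ and every $N$ this is optimal, for the simplex and for the cube.*

We obtain it from an exact formula: the size with respect to the simplex is an infimum of mixed volumes (Theorem 1, III.3). Monotonicity of mixed volumes reduces the formula to simplices, and then to simplices whose normalized volume is a prime $p$. What remains is to find, in a lattice defined by one congruence modulo $p$, a basis of non-negative vectors whose sum is at most $(p,\dots,p)$. We also determine the extremal polytopes for the cube.

**Notations**

We assume $d\ge2$, the case $d=1$ being trivial. Integral polytopes and simplices have dimension $d$ unless we say otherwise.

$\sigma_d$: the simplex with vertices $0,e_1,\dots,e_d$.

$T_N$: the simplex with vertices $0,Ne_1,e_2,\dots,e_d$.

$\operatorname{Vol}$: $d!$ times the Euclidean volume.

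$V(K_1,\dots,K_d)$: the mixed volume, normalized by $V(K,\dots,K)=\operatorname{Vol}K$.

Two polytopes are *equivalent* if one is the image of the other under $\mathbb Z^d\rtimes GL(d,\mathbb Z)$. A simplex is *$M$-basic* if its edge vectors at a vertex form a basis of the lattice $M$. We say *basic* when $M=\mathbb Z^d$.

## II. From polytopes to lattices of prime index

### II.1. The two sizes

Let $K$ and $C$ be non-empty compact convex sets, with $C$ of dimension $d$. Denote by $r(K,C)$ the least $t\ge0$ such that $K$ lies in a translate of $tC$. Then
$$r(K,C')\le r(K,C)\,r(C,C'). \tag{1}$$

**Definition 1.** With $U$ ranging over $GL(d,\mathbb Z)$, put
$$s(K)=\inf_U r(K,U\sigma_d),\qquad c(K)=\inf_U r(K,U[0,1]^d).$$

Clearly $c(K)\le s(K)\le d\,c(K)$. We have
$$r(K,\sigma_d)=\max_K\sum_i x_i-\sum_i\min_K x_i,\qquad r(K,[0,1]^d)=\max_i\Big(\max_K x_i-\min_K x_i\Big), \tag{2}$$
and in both cases the translation vector can be taken to be $(\min_K x_i)_i$.

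Thus for an integral polytope $P$ the two sizes are integers, attained with integral translations. Moreover $c(P)$ is the least $t$ such that the dual lattice has a basis of linear forms, each of width at most $t$ on $P$.

### II.2. Earlier bounds

$d=2$. Bounds for $c(P)$ proportional to the area go back to Arnold [A] and Bárány–Pach [B-P]. Soprunova [So] proved the sharp inequality $s(P)\le\operatorname{Vol}P$.

$d\ge3$. Lagarias and Ziegler [L-Z, Theorem 2] proved $c(P)\le d\operatorname{Vol}P$, which gives $s(P)\le d^2\operatorname{Vol}P$. They put a simplex of maximal volume in $P$ into Hermite normal form. The factor $d$ is lost in passing from this simplex to $P$.

*Mixed volumes.* Integral polytopes $P_1,\dots,P_d$ of mixed volume 1 are translates of one basic simplex [CCDDS]. Esterov [E] proved that there are finitely many such $d$-tuples of given mixed volume, up to translations and a common unimodular map.

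### II.3. Reduction to simplices

We use three classical facts on mixed volumes of compact convex sets [S, Chapters 5 and 7].

(a) $V$ is increasing in each argument.

(b) If $Q$ is a $d$-polytope with facets $F$ and outer unit normals $n_F$, then
$$V(K,Q,\dots,Q)=(d-1)!\sum_F \operatorname{vol}_{d-1}(F)\,\max_{x\in K}\langle n_F,x\rangle .$$

(c) As a consequence of the Aleksandrov–Fenchel inequality,
$$V(K,Q_1,\dots,Q_{d-1})^{d-1}\ \ge\ \prod_{i=1}^{d-1}V(K,Q_i,\dots,Q_i).$$

The next lemma is also classical.

**Lemma 1.** *For every $d$-simplex $\sigma$,*
$$r(K,\sigma)=\frac{V(K,\sigma,\dots,\sigma)}{\operatorname{Vol}\sigma}.$$

*Proof.* Both sides are unchanged when the same invertible affine map is applied to $K$ and $\sigma$, so we take $\sigma=\sigma_d$. The vectors $(d-1)!\operatorname{vol}_{d-1}(F)\,n_F$ are then $-e_1,\dots,-e_d$ and $(1,\dots,1)$. Compare (b) with (2). ∎

**Proposition 1.** *Suppose that*
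$$s(\sigma)\le\operatorname{Vol}\sigma\quad\text{for every integral simplex }\sigma. \tag{3}$$
*Then $s(K)\le V(K,Q_1,\dots,Q_{d-1})$ for every compact convex set $K$ and all integral polytopes $Q_1,\dots,Q_{d-1}$.*

*Proof.* Fix $i$ and choose an integral simplex $\sigma\subset Q_i$. By (1), (3), Lemma 1 and (a),
$$s(K)\le r(K,\sigma)\,s(\sigma)\le V(K,\sigma,\dots,\sigma)\le V(K,Q_i,\dots,Q_i).$$
Multiply these inequalities over $i$ and apply (c). ∎

### II.4. Reduction to prime index

An integral simplex $\sigma$ is $L$-basic for a sublattice $L\subset\mathbb Z^d$ of index $\operatorname{Vol}\sigma$. So (3) follows from the next assertion, for all $D\ge1$.

$(\mathrm H_D)$ *If $L\subset M$ are lattices with $[M:L]=D$ and $\sigma$ is $L$-basic, there is an $M$-basic simplex $\tau$ with $r(\sigma,\tau)\le D$.*

Join $L$ to $M$ by a chain of lattices with prime successive indices. By (1), it is enough to prove $(\mathrm H_p)$ for $p$ prime.

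We use the description of such pairs in [K], where the simplex is fixed and the lattice varies. After an affine change of coordinates,
$$\sigma=\sigma_d,\qquad L=\mathbb Z^d,\qquad M=\mathbb Z^d+\mathbb Z\,\frac yp,$$
with $y\in\mathbb Z^d$ non-zero modulo $p$. The dual of $M$ is
$$\Lambda(y)=\{u\in\mathbb Z^d:\ u_1y_1+\dots+u_dy_d\equiv0 \pmod p\},$$
of index $p$ in $\mathbb Z^d$.

Put $y_0=-(y_1+\dots+y_d)$. In barycentric coordinates on $\sigma_d$, the vector $y$ is $(y_0,y_1,\dots,y_d)$, and renumbering the vertices permutes these $d+1$ integers. One of them is prime to $p$. Taking the corresponding vertex as origin, we may assume
$$y_1+\dots+y_d\not\equiv0\pmod p. \tag{4}$$

**Definition 2.** A basis $u^1,\dots,u^d$ of $\Lambda(y)$ is *good* if, coordinate by coordinate,
$$u^i\ge0\ \text{ for all } i,\qquad u^1+\dots+u^d\le(p,\dots,p).$$
Its *reserve* is the vector $(p,\dots,p)-(u^1+\dots+u^d)$.

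Given a good basis, the simplex
$$\tau=\Big\{x:\ \langle u^i,x\rangle\ge0\ \text{ for all } i,\quad \sum_i\langle u^i,x\rangle\le1\Big\}$$
is $M$-basic, and $p\tau$ contains $0,e_1,\dots,e_d$. Therefore (3) is a consequence of the following statement.

**Proposition 2.** *If $p$ is prime and (4) holds, then $\Lambda(y)$ has a good basis.*

## III. Construction of good bases

### III.1. Two constructions

In III.1 and III.2 we also allow $d=1$. If $y_j\equiv0 \pmod p$, then $\mathbb Ze_j$ is a direct summand of $\Lambda(y)$. We put $e_j$ in the basis and delete the $j$-th coordinate, which preserves (4). So we assume that every $y_j$ is prime to $p$.

Multiplying $y$ by a unit modulo $p$ does not change $\Lambda(y)$. Also, $d$ vectors of $\Lambda(y)$ form a basis exactly when their determinant is $\pm p$.

**Lemma 2.** *Proposition 2 holds when all the $y_j$ are congruent modulo $p$.*

*Proof.* We may take $y=(1,\dots,1)$, and then $p\nmid d$ by (4). We use a classical circulant matrix (compare [N]). Identify $\mathbb Z^d$ with $\mathbb Z[T]/(T^d-1)$ and set
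$$f=1+T+\dots+T^{p-1},\qquad u^i=T^if\quad(1\le i\le d).$$
Each $u^i$ is non-negative with coordinate sum $p$, so it lies in $\Lambda(y)$. The sum of the $u^i$ is $(p,\dots,p)$. Up to sign, their determinant is
$$\prod_{\zeta^d=1}f(\zeta)=p\prod_{\zeta^d=1,\ \zeta\ne1}\frac{1-\zeta^p}{1-\zeta}=p,$$
because $\zeta\mapsto\zeta^p$ permutes the non-trivial $d$-th roots of unity. ∎

In all other cases we build the basis one coordinate at a time. For a non-empty set $J\subset\{1,\dots,d\}$, let $y_J$ be the restriction of $y$ to $J$, so that $\Lambda(y_J)=\Lambda(y)\cap\mathbb Z^J$.

**Definition 3.** The set $J$ is *extendable* if $\Lambda(y_J)$ has a good basis whose reserve $\rho$ satisfies
$$\Big\{\sum_{j\in J}a_jy_j \bmod p\ :\ a\in\mathbb Z^J,\ 0\le a\le\rho\Big\}=\mathbb Z/p\mathbb Z. \tag{5}$$

**Lemma 3.** *If some set $J$ is extendable, then $\Lambda(y)$ has a good basis.*

*Proof.* It suffices to show that $J\cup\{k\}$ is extendable for $k\notin J$. By (5), choose $a$ with $0\le a\le\rho$ such that $e_k+a\in\Lambda(y)$. Since its $k$-th coordinate is 1, this vector completes the given basis of $\Lambda(y_J)$ to a basis of $\Lambda(y_{J\cup\{k\}})$.

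The new basis is good, with reserve $\rho-a+(p-1)e_k$. The multiples $0,y_k,\dots,(p-1)y_k$ already give every residue, so (5) holds again. ∎

### III.2. Finding an extendable set

Recall the Cauchy–Davenport theorem: for non-empty subsets $A,B$ of $\mathbb Z/p\mathbb Z$,
$$|A+B|\ge\min(p,\ |A|+|B|-1).$$

**Lemma 4.** *If $y_j\not\equiv\pm y_i\pmod p$, then $\{i,j\}$ is extendable.*

*Proof.* Here $p\ge5$. Normalize $(y_i,y_j)=(1,a)$ with $2\le|a|\le(p-1)/2$. If $a=-(p-1)/2$, then $2a\equiv1$, and exchanging $i$ and $j$ gives $a=2$. Two cases remain. In each we give a basis with reserve $(m,n)\ge0$ and check that the numbers
$$\alpha+\beta a,\qquad 0\le\alpha\le m,\quad 0\le\beta\le n, \tag{6}$$
cover all residues.

*a/ Suppose $2\le a\le(p-1)/2$.* Write $p=ka+h$ with $1\le h\le a-1$, so that $k\ge2$. The vectors
$$(h+a,\ k-1),\qquad(h,\ k)$$
lie in $\Lambda(1,a)$ and have determinant $p$. Their reserve is
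$$m=p-2h-a=(k-1)a-h\ge1,\qquad n=p-2k+1=k(a-2)+h+1\ge h+1 .$$

If $k\ge3$, then $m>a$, so the integers (6) fill the interval $[0,m+na]$. Since $na\ge ha+a\ge2h+a$, we have $m+na\ge p$.

If $k=2$, then $n=p-3$, and the multiples $\beta a$ miss only the residues $-a$ and $-2a$. These two residues are not consecutive, because $a\not\equiv\pm1$. Hence both are reached with $\alpha=1$.

*b/ Suppose $a=-b$ with $2\le b\le(p-3)/2$.* Then $p\ge7$. Put $k=\lceil p/b\rceil$ and $h=kb-p$, so that $1\le h\le b-1$. The vectors
$$(b,\ 1),\qquad(h,\ k)$$
lie in $\Lambda(1,-b)$ and have determinant $p$. Their reserve is
$$m=p-b-h\ge p-2b+1>0,\qquad n=p-1-k\ge0 .$$

The convex function $x\mapsto2x+p/x$ is at most $p+1$ at $x=2$ and at $x=(p-3)/2$, since $p\ge7$. Hence $p/b\le p+1-2b$, and so $k\le p+1-2b$. It follows that
$$m+n\ge2p-2b-k\ge p-1 .$$
As $m,n<p$, the Cauchy–Davenport theorem shows that (6) covers all residues. ∎

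**Lemma 5.** *If $p$ is odd and $y_i\equiv y_j\equiv-y_k\pmod p$ for three distinct indices, then $\{i,j,k\}$ is extendable.*

*Proof.* Normalize the three values to $(1,1,-1)$. The vectors
$$(1,0,1),\qquad(0,1,1),\qquad(1,p-1,0)$$
lie in $\Lambda(1,1,-1)$ and have determinant $-p$. Their reserve is $(p-2,\,0,\,p-2)$. The sums in (5) run through $2p-3\ge p$ consecutive integers. ∎

*Proof of Proposition 2.* If all the $y_j$ are congruent, apply Lemma 2. If two of them are neither congruent nor opposite, apply Lemmas 4 and 3.

Otherwise $p$ is odd and the $y_j$ take exactly two values modulo $p$, which are opposite. By (4) we have $d\ge3$, so one of these values occurs twice. Apply Lemmas 5 and 3. ∎

### III.3. The formula for the size

Proposition 2 establishes (3), so Proposition 1 holds unconditionally. Conversely, Lemma 1 gives $V(K,\tau,\dots,\tau)=r(K,\tau)$ for every basic simplex $\tau$. We have proved:

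**Theorem 1.** *For every non-empty compact convex set $K\subset\mathbb R^d$,*
$$s(K)=\inf V(K,Q_1,\dots,Q_{d-1}),$$
*the infimum being over all integral polytopes $Q_1,\dots,Q_{d-1}$ of dimension $d$.*

If $K$ contains $d+1$ affinely independent integral points, take for every $Q_i$ their convex hull. By monotonicity,
$$c(K)\le s(K)\le\operatorname{Vol}K. \tag{7}$$

For integral polytopes this is the inclusion announced in the Introduction. It is optimal. Indeed $\operatorname{Vol}T_N=N$, and every polytope equivalent to $T_N$ has an edge vector equal to $N$ times a non-zero integral vector. So $c(T_N)=s(T_N)=N$.

**Corollary.** *Over the complex numbers:*

*i) A projective toric variety, normal or not, of dimension $d$ and degree $N$ has a birational parametrization by monomials of degree $N$ in $d+1$ homogeneous variables.*

*ii) Consider $d$ generic Laurent polynomials in $d$ variables, with prescribed $d$-dimensional Newton polytopes, having $m$ common zeros in the torus. Each of them, taken separately, becomes a polynomial of degree at most $m$ after a monomial automorphism of the torus and multiplication by a monomial.*

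*Proof.* i) The variety is parametrized birationally by the monomials with exponents in a finite set $A$ that generates $\mathbb Z^d$ affinely, and its degree is $\operatorname{Vol}(\operatorname{conv}A)$. Move $A$ into $N\sigma_d$ and homogenize.

ii) By Bernstein's theorem [Be], $m$ is the mixed volume of the Newton polytopes $P_1,\dots,P_d$. Theorem 1 gives $s(P_i)\le m$ for each $i$. ∎

### III.4. Equality for the cube

**Theorem 2.** *An integral polytope $P$ with $\operatorname{Vol}P=N$ satisfies $c(P)\le N-1$, unless it is equivalent to $T_N$.*

*Proof.* The case $N=1$ is clear. Suppose that $c(P)=N\ge2$.

*a/ $P$ is a simplex.* As in II.4, take $P=\sigma_d$ in a lattice $M\supset\mathbb Z^d$ of index $N$. Let $u^1,\dots,u^d$ be the Hermite basis of the dual lattice. It is triangular, with positive diagonal entries $D_j$ of product $N$, and the $j$-th coordinate of $u^i$ lies in $[0,D_j)$ for $i\ne j$.

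Each $u^i$ has width at most $\max D_j$ on $\sigma_d$. Hence some $D_k$ equals $N$ and the others equal 1:
$$u^k=Ne_k,\qquad u^j=e_j+h_je_k,\quad0\le h_j<N\quad(j\ne k).$$
The forms $u^j$ with $j\ne k$ have width at most $N-1$.

If some $h_j\ge2$, replace $u^k$ by $u^k-u^j$. If $h_i=h_j=1$ with $i\ne j$, replace it by $u^k-u^i-u^j$. In both cases the new form has coordinates in $[-1,N-2]$, hence width at most $N-1$, a contradiction.

So $\sum h_j\le1$. Since $M$ contains $(e_k-\sum h_je_j)/N$, the simplex has an edge of lattice length $N$. Shortening this edge to length 1 gives an $M$-basic simplex. Thus $P$ is equivalent to $T_N$.

*b/ The general case.* We show that $P$ is a simplex. For every integral simplex $\sigma\subset P$, (1), Lemma 1 and monotonicity give
$$N=c(P)\le\frac{N}{\operatorname{Vol}\sigma}\,c(\sigma).$$
By (7) and part a/, $\sigma$ is equivalent to $T_{\operatorname{Vol}\sigma}$. In particular $P$ contains a basic integral simplex, and we may assume $\sigma_d\subset P$.

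Some coordinate, say the last, has width at least $N$ on $P$. Let its extreme values be $\alpha\ge1$ and $-\gamma\le0$, attained at vertices $x$ and $z$. Let $F$ be the facet of $\sigma_d$ on which it vanishes.

The pyramids over $F$ with apexes $x$ and $z$ have volumes $\alpha$ and $\gamma$ and disjoint interiors. So $\alpha+\gamma=N$. If $\gamma=0$, then $P$ is the first pyramid. Otherwise $P$ is the union of the two, and by convexity
$$\frac{\gamma x+\alpha z}{N}\in F. \tag{8}$$
After a reflection we may suppose $1\le\alpha\le\gamma$.

The pyramids are equivalent to $T_\alpha$ and $T_\gamma$, and the edges of $F$ are primitive. So we can write
$$x=f+\alpha v,\qquad z=f'-\gamma v',$$
where $f,f'$ are vertices of $F$ and $v,v'$ are integral with last coordinate 1. The choice of $f$ is free if $\alpha=1$, and that of $f'$ is free if $\gamma=1$.

The vector $\delta=v-v'$ has integral barycentric coordinates on $F$, of sum 0. Condition (8) says that the barycentric coordinates of $\gamma f+\alpha f'+\alpha\gamma\delta$ are non-negative. There are three cases.

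- If $\alpha=\gamma=1$, then (8) shows that $x+z$ is a sum of two vertices of $F$. Taking these for $f,f'$ gives $\delta=0$.
- If $\alpha=1<\gamma$, first take $f=f'$. Since $N<2\gamma$, we get $\delta=f''-f$ for some vertex $f''$ of $F$. Replacing $f$ by $f''$ gives $\delta=0$.
- If $\alpha\ge2$, then $\delta\ne0$ forces $f=f'$, $\alpha=\gamma=2$ and $\delta=f''-f$ for some vertex $f''$. In that event $f''$ is the midpoint of $[x,z]$, and $P$ is a simplex.

It remains to treat $\delta=0$. After a unimodular shear, $v=v'=e_d$. If $f=f'$, then $f\in[x,z]$ and $P$ is a simplex.

If $f\ne f'$, let $\ell$ be the barycentric coordinate of $f'$ on $F$, viewed as an integral affine function of the first $d-1$ coordinates. Add $\gamma\ell$ to the last coordinate. The new last coordinate takes only the values $0,\alpha,\gamma$ at the vertices of $P$, and the other coordinates have width 1. Then $c(P)\le\gamma<N$, a contradiction. ∎

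**Final Remark.** For the simplex, equality in (7) does not require a long edge. Let $N\ge2$ divide $d+1$, with $d+1\ge2N$, and consider $\sigma_d$ in the lattice
$$M=\mathbb Z^d+\mathbb Z\,\tfrac1N(1,\dots,1).$$
Its normalized volume is $N$. A point of $M\setminus\mathbb Z^d$ in $\sigma_d$ would have all its $d+1$ barycentric coordinates at least $1/N$, which is impossible. So the simplex meets $M$ only at its vertices.

Let $\tau$ be $M$-basic. Take its $d+1$ primitive inner facet forms, and add to each a constant so that its minimum on $\sigma_d$ is 0. By (2), these affine functions sum to the constant $r(\sigma_d,\tau)$. The values of each of them at the vertices of $\sigma_d$ add up to a positive multiple of $N$. Hence $(d+1)\,r(\sigma_d,\tau)\ge(d+1)N$. The bound $s\le\operatorname{Vol}$ is therefore attained by lattice-free simplices of every volume.

## References

[A] Arnold V.I., Statistics of integral convex polygons, *Funct. Anal. Appl.* 14 (1980), 79–81.

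[B-P] Bárány I., Pach J., On the number of convex lattice polygons, *Combin. Probab. Comput.* 1 (1992), 295–302.

[Be] Bernstein D.N., The number of roots of a system of equations, *Funct. Anal. Appl.* 9 (1975), 183–185.

[C-C] Castryck W., Cools F., The lattice size of a lattice polygon, *J. Combin. Theory Ser. A* 136 (2015), 64–95.

[CCDDS] Cattani E., Cueto M.A., Dickenstein A., Di Rocco S., Sturmfels B., Mixed discriminants, *Math. Z.* 274 (2013), 761–778.

[E] Esterov A., Galois theory for general systems of polynomial equations, *Compositio Math.* 155 (2019), 229–245.

[K] Kantor J.-M., On the width of lattice-free simplices, *Compositio Math.* 118 (1999), 235–241.

[L-Z] Lagarias J.C., Ziegler G.M., Bounds for lattice polytopes containing a fixed number of interior points in a sublattice, *Canad. J. Math.* 43 (1991), 1022–1035.

[N] Newman M., Combinatorial matrices with small determinants, *Canad. J. Math.* 30 (1978), 756–762.

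[S] Schneider R., *Convex Bodies: The Brunn–Minkowski Theory*, second edition, Cambridge University Press, 2014.

[Sc] Schicho J., Simplification of surface parametrizations — a lattice polygon approach, *J. Symbolic Comput.* 36 (2003), 535–554.

[So] Soprunova J., Bounds on area involving lattice size, *Electron. J. Combin.* 30 (2023).
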